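# Ergodicity and Diffusion in Random Coulombic Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that planar motion in a random Coulombic potential of non-positive curvature is recurrent and ergodic on the infinite energy surface. For almost every fixed potential, the rescaled path converges to a non-degenerate Brownian motion. We assume a moment bound on the horizon, which Yukawa potentials satisfy at large energy, also with independent vacancies.

## 1 Introduction

A particle in a frozen, disordered force field obeys a deterministic law, and yet one expects its path to look Brownian from afar. In the plane one also expects it to return to its starting region.

For periodic media, diffusion was proved by Bunimovich and Sinai [BS81] for the Lorentz gas with finite horizon, and by Knauf [Kn87] for Coulombic potentials. Both proofs pass to a compact hyperbolic quotient. A random medium has a compact quotient too, but that quotient contains the environment, in whose direction there is no hyperbolicity.

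Knauf and Schumacher [KS14] studied random Coulombic potentials in the plane. They proved topological transitivity for non-positive curvature (their Theorem 9.5). For strictly negative curvature they proved ergodicity of the compact quotient (their Theorem 10.1), and recurrence and ergodicity in tubes. An approach to diffusion and ergodicity through Markov partitions had been announced in [Sch09], but we know of no proof of either property on the infinite planar energy surface.

For aperiodic Lorentz gases, Lenci showed that recurrence implies ergodicity [Len03] and is topologically typical [Len06]. It holds almost surely in random tubes [CLS10]. Recently Canestrari and Lenci [CL26] deduced the K-property from recurrence, and they describe recurrence itself as largely open. Invariance principles are known for local perturbations of a periodic gas [DSV09] and in a low density limit [LT20]. Random gases with "lazy gates" are treated in [DL23].

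Here we prove recurrence, ergodicity and diffusion for the model of [KS14], at fixed energy, density and disorder. **Theorem 2.2** gives recurrence and ergodicity under a deterministic condition on the potential. For Yukawa potentials without vacancies, at large energy, it applies to *every* configuration. **Theorem 2.3** is a quenched invariance principle with positive definite covariance. It requires no mixing of the environment. Neither theorem requires uniform hyperbolicity, so arbitrarily large empty regions are allowed. Infinite flat corridors and billiards are not covered.

The paper is organized as follows. Section 2 contains the model and the two theorems. Section 3 gives a weighted version of the regularity theory of Hopf [Ho39] and Hurder and Katok [HK90]. In Section 4 a time change due to Parry [Pa86] produces a measure preserving action of the affine group; compare [Ma75, Gh85]. The main new estimates are Lemma 4.2 and Proposition 5.1, which together replace the Dirichlet form of a reversible random walk.

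Section 6 proves recurrence, in the spirit of the finite energy criterion of T. Lyons [Ly83]. In variable curvature, such a link between the Liouville measure and random walks was conjectured for coverings in [PPS15]. Sections 7 and 8 prove the invariance principle. They use the resolvent method of Kipnis and Varadhan [KV86] and the planar maximum principle argument of Berger and Biskup [BB07].

## 2 Coulombic Potentials and Their Horizon

We use the model of [KS14, Section 9], with four derivatives. Let $\mathcal L=\mathbb Z\ell_1+\mathbb Z\ell_2\subset\mathbb R^2\cong\mathbb C$ be a lattice with half-open fundamental parallelogram $\mathcal D$, and let $J$ be a finite set. For $j\in J$ the single site potential $W_j$ is either zero (a *vacancy*), or it is $C^4$ off a point $s_j\in\mathcal D$ and satisfies:

1. $\partial^\alpha W_j(q)=O(|q|^{-2-\varepsilon})$ at infinity for $|\alpha|\le4$, with some $\varepsilon>0$;
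2. $z\mapsto|z|^2W_j(s_j+z^2)$ extends to a $C^4$ function that is negative at $0$.

For $\omega\in\Omega:=J^{\mathcal L}$ the Hamiltonian is
$$H_\omega(p,q)=\tfrac12|p|^2+V_\omega(q),\qquad V_\omega(q)=\sum_{\ell\in\mathcal L}W_{\omega(\ell)}(q-\ell).$$
The lattice acts by $(\vartheta_\ell\omega)(\ell')=\omega(\ell+\ell')$. We exclude the completely vacant configuration and fix an energy $E>\max(0,\sup_{\omega,q}V_\omega(q))$. Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $E$, $\mathcal L$ and the $W_j$. We write $\langle q\rangle=(1+|q|^2)^{1/2}$.

We recall the regularization of [Kn87, KS14]. Let $M_\omega$ be the connected double cover of the plane branched at the singularities. The Jacobi metric $(1-V_\omega/E)|dq|^2$ lifts to a complete metric on $M_\omega$, with Gaussian curvature $K$. Near a singularity $s$, in the coordinate $q=s+z^2$, it equals $4|z|^2(1-V_\omega/E)|dz|^2$. The singularities are uniformly separated. So there are charts of uniform size in which the metric and its inverse are uniformly bounded in $C^4$. In particular, $K$ and its first two derivatives are bounded.

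The regularized energy surface $\Sigma_\omega$ is the quotient of $T_1M_\omega$ by the free action of the deck involution. It carries the Sasaki metric, the geodesic flow $\phi_t$ and the Liouville measure $\mu$. The position $q\colon\Sigma_\omega\to\mathbb R^2$ has bounded first and second derivatives, and we use it to regard functions on the plane as functions on $\Sigma_\omega$. The set above a disc of radius $R\ge1$ has measure at most $CR^2$. Any two of its points are joined within it by a path of length at most $CR$.

The Hamiltonian flow $\Phi_t$ is a time change of $\phi_t$. Physical time is the integral along $\phi_t$ of
$$\varsigma:=(2E)^{-1/2}(1-V_\omega/E)^{-1},\qquad\text{and}\qquad c\le\int_0^1\varsigma\circ\phi_t\,dt\le C.\tag{2.1}$$
The lower bound holds because a geodesic cannot stay near a branch point. The invariant measure $\varsigma\mu$ of $\Phi_t$ is equivalent to $\mu$.

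**Definition 2.1.** The *horizon* $L_\ell(\omega)\in\mathbb N\cup\{\infty\}$ is the least $L\in\mathbb N$ such that
$$\int_0^L|K(\phi_tx)|\,dt\ge1/L\qquad\text{whenever }q(x)\in\mathcal D+\ell.$$
We call $\omega$ *admissible* if $K\le0$ and $\sup_{n\ge1}n^{-2}\sum_{|\ell|\le n}L_\ell(\omega)^p<\infty$ for every $p\ge1$.

By *recurrent* we mean conservative. We shall prove the following.

**Theorem 2.2.** *For every admissible $\omega$, the geodesic flow on $T_1M_\omega$ and the Hamiltonian flow on $\Sigma_\omega$ are recurrent and ergodic with respect to their infinite Liouville measures.*

**Theorem 2.3.** *Let $\beta$ be a $\vartheta$-invariant ergodic probability measure on $\Omega$. Assume that $K\le0$ almost surely and that $\mathbb E_\beta L_0^p<\infty$ for all $p\ge1$. Then there is a deterministic positive definite matrix $D$ with the following property. For $\beta$-almost every $\omega$, and for $x$ distributed according to any probability measure on $\Sigma_\omega$ that is absolutely continuous with respect to $\mu$, the process*
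$$t\longmapsto T^{-1/2}\bigl(q(\Phi_{Tt}x)-q(x)\bigr)$$
*converges in law in $C([0,\infty),\mathbb R^2)$, as $T\to\infty$, to Brownian motion with covariance $D$.*

**Remark 2.4 (The Hypotheses).** If $\beta$ is invariant and satisfies the curvature and moment conditions, then almost every $\omega$ is admissible, by the ergodic theorem for $\mathcal L$. If $K$ is bounded above by a negative constant, then the horizon is bounded. Theorem 2.2 implies topological transitivity and, for ergodic $\beta$, ergodicity of the compact quotient. The transitivity theorem of [KS14] needs less smoothness and no condition on the horizon. We do not claim ergodicity in that generality.

**Example 2.5 (Yukawa Potentials).** Let the non-zero single site potentials be $W_j=-c_je^{-\gamma_j|q-s_j|}/|q-s_j|$, with $c_j,\gamma_j>0$. Write $-V_\omega=F=\sum_iF_i$, where $F_i=c_ie^{-\gamma_i\rho_i}/\rho_i$ and $\rho_i$ is the distance to the $i$-th singularity. Then
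$$|\nabla F_i|=F_i(\gamma_i+\rho_i^{-1}),\qquad\Delta F_i=F_i(\gamma_i^2+\gamma_i\rho_i^{-1}+\rho_i^{-2}),$$
so that $|\nabla F_i|^2/\Delta F_i\le F_i(1+\gamma_i\rho_i)$. Put $E_0:=\sup_{\omega,q}\sum_ic_i\gamma_ie^{-\gamma_i\rho_i}<\infty$. By Cauchy–Schwarz, $|\nabla F|^2\le(F+E_0)\Delta F$. Hence, for $E>E_0$,
$$K=-\frac E2\,\frac{(E+F)\Delta F-|\nabla F|^2}{(E+F)^3}\le-\frac{E(E-E_0)\Delta F}{2(E+F)^3}\le-c\,e^{-Cd(q)}.$$
Here $d(q)$ is the distance to the nearest singularity, and we used $\Delta F\ge ce^{-Cd}(1+1/d)^3$ and $E+F\le C(1+1/d)$. Thus $L_\ell\le Ce^{Cd(\ell)}$. For every $E>E_0$ we conclude:

- Without vacancies, Theorem 2.2 applies to every $\omega$, and Theorem 2.3 to every ergodic $\beta$.
- For i.i.d. sites with any vacancy probability below one, $\beta(d(0)>R)\le C'e^{-c'R^2}$. So both theorems apply almost surely.

## 3 Stable and Unstable Directions

Fix an admissible $\omega$. We measure the loss of uniformity by the function $\kappa\ge1$ given by
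$$\kappa(q)^2:=\sup_{\ell\in\mathcal L}\bigl(L_\ell^6-\operatorname{dist}(q,\mathcal D+\ell)\bigr).$$
It is finite, since admissibility implies $L_\ell=O(\langle\ell\rangle^\varepsilon)$ for every $\varepsilon>0$. We have $\kappa\ge L_\ell^3$ on $\mathcal D+\ell$. As $\kappa^2$ is $1$-Lipschitz,
$$|\kappa(q)-\kappa(q')|\le|q-q'|/\kappa(q),\qquad\kappa(q)\le\kappa(0)+|q|^{1/2}.\tag{3.1}$$
In particular, $\kappa$ changes at most by a factor $1+R$ within distance $R\kappa(q)$ of $q$. Moreover $\kappa(q)^{2p}\le\sum_\ell L_\ell^{6p}\,\mathbf 1\{\operatorname{dist}(q,\mathcal D+\ell)\le L_\ell^6\}$. This gives
$$\int_{|q|\le n}\kappa^p\,d\mu=O_{\omega,p}(n^2)\qquad(p\ge1).\tag{3.2}$$
Under the assumptions of Theorem 2.3, it also shows that $\kappa(0)$ has all moments. We call a quantity *tempered* if it is bounded by $C\kappa^C$.

Let $X$ generate $\phi_t$, let $\partial_\theta$ generate the rotation $\mathrm{rot}_\theta$ of unit vectors, and put $X_\perp=[\partial_\theta,X]$. These three fields form an orthonormal frame and preserve $\mu$.

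We recall some standard facts for $K\le0$. The Jacobi equation $\ddot y+K(\phi_tx)y=0$ has a unique solution $y_t(x)$ with $y_0=1$ that is bounded for $t\ge0$. It is positive, convex and non-increasing. The functions $r_-(x):=\dot y_0(x)$ and $r_+(x):=-r_-(-x)$ are bounded by $\sup|K|^{1/2}$ and satisfy
$$Xr_\pm+r_\pm^2+K=0,\qquad y_t=\exp\int_0^tr_-\circ\phi_s\,ds.$$
The fields $S:=X_\perp+r_-\partial_\theta$ and $U:=X_\perp+r_+\partial_\theta$ obey
$$D\phi_t\,S=y_t\,S\circ\phi_t,\qquad D\phi_t\,U=e^{\Lambda_t}\,U\circ\phi_t,\qquad\Lambda_t:=\int_0^tr_+\circ\phi_s\,ds.\tag{3.3}$$

**Lemma 3.1.** *The functions $r_\pm$ are $C^1$, with*
$$\pm r_\pm\ge\tfrac12\kappa^{-1/3},\qquad|dr_\pm|\le C\kappa^{2/3}.$$
*On unit balls, $dr_\pm$ has a tempered Hölder constant of exponent $1/2$. For $t\ge0$, both $y_t$ and $e^{-\Lambda_t}$ are at most $\bar y_t:=\exp(-ct(\kappa+t)^{-1/3})$.*

**Proof:** By symmetry it suffices to study $r_-$.

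• Let $a=-r_-(x)$, and let $L$ be the horizon of the cell below $x$. Convexity gives $y_t\ge1-at$. If $aL<1$, then
$$a\ge\dot y_L-\dot y_0=\int_0^L|K(\phi_tx)|\,y_t\,dt\ge(1-aL)/L.$$
So $a\ge1/(2L)$ in all cases. Since $\kappa(\phi_tx)\le\kappa(x)+Ct$, the bound $\bar y_t$ follows.

• A second Jacobi solution is $z_t=y_t\int_0^ty_s^{-2}ds\le t/y_t$, and $\dot z_t=r_-(\phi_tx)z_t+1/y_t$. Hence the matrix $P_t$ of $D\phi_t$ in our frame satisfies
$$\|P_t\|\le C(1+t)/y_t.\tag{3.4}$$
The solution with values $1$ at $0$ and $0$ at $T$ is $y^T_t=y_t-(y_T/z_T)z_t$. On $[0,T]$ it lies between $0$ and $y_t$, and $y_T/z_T\le1/T$. So $r^T:=\dot y_0^T$ tends uniformly to $r_-$. Differentiating this boundary value problem in $x$, multiplying by $y^T$ and integrating gives $dr^T=\int_0^T(y^T_t)^2\,d(K\circ\phi_t)\,dt$. By (3.4) the integrand is at most $C(1+t)\bar y_t$. Thus $dr^T$ converges locally uniformly, and
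$$dr_-=\int_0^\infty I_t\,dt,\qquad I_t:=y_t^2\,d(K\circ\phi_t),\qquad|dr_-|\le C\int_0^\infty(1+t)\bar y_t\,dt\le C\kappa^{2/3}.$$

• The exponential formula for $y_t$ and (3.4) now give $|dy_t|\le C(\kappa+t)^3$. Variation of constants, together with $y_{t-s}(\phi_sx)=y_t/y_s$, gives
$$\|dP_t\|\le C\int_0^t\|P_{t-s}(\phi_sx)\|\,\|P_s\|^2\,ds\le C(1+t)^4y_t^{-2}.$$
So the components of $I_t$ have derivatives bounded by $C(\kappa+t)^4$. Interpolating with $|I_t|\le C(1+t)\bar y_t$, their Hölder constants on a unit ball are at most $C(\kappa+t)^{5/2}\bar y_t^{1/2}$, after decreasing $c$. The integral of this over $t$ is tempered. □

## 4 An Action of the Affine Group

We change time so that the unstable expansion rate becomes exactly one. Put
$$r:=r_+,\qquad b:=\partial_\theta r,\qquad Y:=X/r,\qquad Z:=U+bY,\qquad\nu:=r\mu.$$
The field $Y$ is $C^1$, the field $Z$ is continuous, and $|Y|+|Z|\le C\kappa$.

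**Proposition 4.1.** *$Y$ and $Z$ generate complete continuous flows $g_t$ and $h_s$. Both preserve $\nu$, and*
$$g_t\circ h_s=h_{e^ts}\circ g_t.\tag{4.1}$$
*In time at most $2$, either flow moves a point $x$ by at most $C\kappa(x)$.*

**Proof:** • Since $\kappa$ is Lipschitz, Gronwall's inequality excludes blow-up and gives the last assertion.

• Applying $\partial_\theta$ to the Riccati equation yields
$$Xb+rb=-Ur\tag{4.2}$$
in distributions. By continuity of $b$ and $Ur$, this also holds along every orbit. With (3.3) it gives
$$U\Lambda_\tau=\int_0^\tau e^{\Lambda_s}(Ur)\circ\phi_s\,ds=b-e^{\Lambda_\tau}\,b\circ\phi_\tau.$$
Now $g_tx=\phi_\tau x$, where $\Lambda_\tau(x)=t$. Implicit differentiation gives
$$Dg_t\,U=e^t\,U\circ g_t+(e^t\,b\circ g_t-b)\,Y\circ g_t,$$
that is, $Dg_t\,Z=e^tZ\circ g_t$.

• We show that integral curves of $Z$ are unique. Let $\gamma$ be one, with $\gamma(0)=x$. By Peano's theorem we can solve $\dot a=e^{-a}b(g_{-a}\gamma)$, $a(0)=0$, near $0$. The curve $g_{-a}\gamma$ has velocity $e^{-a}U$. So it equals $\phi^U_{\sigma(s)}x$, where $\phi^U$ is the flow of the $C^1$ field $U$ and $\dot\sigma=e^{-a}$. The equations $da/d\sigma=b(\phi_\sigma^Ux)$ and $ds/d\sigma=e^a$ determine $a$ and $\sigma$, hence $\gamma$, from $x$ alone. Uniqueness yields a continuous flow, and also (4.1).

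• Clearly $g_t$ preserves $\nu$. By (4.2), $\operatorname{div}_\mu(rZ)=Ur+rb+Xb=0$ in distributions. In a chart, mollify the closed continuous two-form $\iota_Z\nu$. This gives $C^1$ fields that preserve $\nu$ and converge locally uniformly to $Z$. By uniqueness, their local flows converge to $h_s$. Hence $h_s$ preserves $\nu$ locally for small $s$, and therefore globally. □

Under the assumptions of Theorem 2.3 we also use the finite factor $\hat\Sigma$ of [KS14]. It is the space of pairs $(\omega,x)$, $x\in\Sigma_\omega$, modulo simultaneous lattice translation. Functions on it are called *stationary*. Our constructions commute with translations. So $g_t$ and $h_s$ act on $\hat\Sigma$ and preserve the probability measure
$$\hat\nu(F):=\text{const}\cdot\mathbb E_\beta\int_{q\in\mathcal D}F\,d\nu.$$

In the rest of this section, norms and scalar products are those of either $L^2(\nu)$ or $L^2(\hat\nu)$. Define
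$$Aw:=\int_0^1w\circ h_s\,ds,\qquad\Delta_aw:=\frac1a\Bigl(\int_0^{a/2}-\int_{a/2}^a\Bigr)w\circ h_s\,ds,\qquad[w]:=\sup_{0<a\le1}\|\Delta_aw\|.$$
The Fourier multiplier of $\Delta_a$ is at most $C\min(|a\xi|,|a\xi|^{-1})$ in modulus. The spectral theorem for $h_s$ therefore gives
$$\int_0^\infty\|\Delta_aw\|^2\,\frac{da}a\le C\|w\|^2.\tag{4.3}$$
The flow $g_t$ shifts the scale $a$. So a nearly invariant function cannot concentrate this integral at one scale:

**Lemma 4.2.** *If $w$ is in the $L^2$ domain of $Y$ and $Yw=f_1+f_2$ with $f_1,f_2\in L^2$, then*
$$[w]^2\le C\|w\|\,\|f_1\|+2\int_0^1\bigl|\langle\Delta_aw,\Delta_af_2\rangle\bigr|\,\frac{da}a.$$

**Proof:** By (4.1), $\Delta_1(w\circ g_t)=(\Delta_{e^t}w)\circ g_t$. Hence $t\mapsto\|\Delta_{e^t}w\|^2$ has derivative $2\langle\Delta_{e^t}w,\Delta_{e^t}Yw\rangle$. It tends to zero as $t\to-\infty$. Integrate, and bound the contribution of $f_1$ by Cauchy–Schwarz and (4.3). □

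To use this pointwise, define $\mathcal Nw\ge0$ by
$$(\mathcal Nw)^2:=\sum_{n\ge0}2^{-3n/2}\sum_{k=0}^{2^n-1}|\Delta_{2^{-n}}w|^2\circ h_{k2^{-n}},\qquad\text{so that}\qquad\|\mathcal Nw\|\le C[w].\tag{4.4}$$
For a locally bounded Borel function $w$, an interval $I\subseteq[0,1]$ and $\psi\in C^{1/2}(I)$, we have
$$\Bigl|\int_I\psi(s)\bigl(w(h_sx)-Aw(x)\bigr)ds\Bigr|\le C\|\psi\|_{C^{1/2}}\,\mathcal Nw(x).\tag{4.5}$$
To see this, expand in the orthonormal Haar basis of $L^2[0,1]$, assuming $\|\psi\|_{C^{1/2}}=1$. At level $n$, at most two coefficients of $\psi\mathbf 1_I$ are affected by the endpoints, and these are $O(2^{-n/2})$. The others are $O(2^{-n})$. So their $\ell^2$ norm is $O(2^{-n/2})$. The level $n$ coefficients of $s\mapsto w(h_sx)$ have $\ell^2$ norm at most $2^{n/4}\mathcal Nw(x)$. Summing over $n$ gives (4.5).

## 5 Local Oscillations

Estimate (4.5) controls a function along the orbits of $h_s$. If the function is regular along $X$ and $S$, this control passes to other curves, including the circles of directions. For $F\ge0$ we write
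$$\mathcal MF(q_0):=C\kappa(q_0)^C\int_{|q-q_0|\le C\kappa(q_0)}F\,d\nu,$$
again allowing $C$ to increase from line to line.

**Proposition 5.1.** *Let $R\ge1$ and $\lambda\in[0,1]$, and let $G$ be either $1$ or $\langle q\rangle^{-2}$. Let $w$ be a locally bounded Borel function on $\Sigma_\omega$ that is $C^1$ along each orbit of $X$ and of $S$, with*
$$|Xw|+|Sw|\le R\kappa^R(\lambda|w|+G).\tag{5.1}$$
*Put $F:=\mathcal Nw+\lambda A|w|+G$. Then for all $x,x'$ above the disc $|q-q_0|\le R\kappa(q_0)$,*
$$|Aw(x)-Aw(x')|+\Bigl|\int_0^{2\pi}e^{i\theta}\,w(\mathrm{rot}_\theta x)\,d\theta\Bigr|\le\mathcal MF(q_0).$$
*The constants may depend on $R$, but not on $\lambda$, $w$, $\omega$ or $q_0$.*

**Proof:** All points below lie above a disc of radius $C\kappa(q_0)$ around $q_0$. There $\kappa$ is comparable to $\kappa(q_0)$, and $G$ varies by a tempered factor.

• *Charts.* For a point $z$, use the flows of $U$, $S$ and $X$ to define
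$$(\xi,\xi',\xi'')\longmapsto\phi_{\xi''}\circ\phi^S_{\xi'}\circ\phi^U_\xi(z).$$
By Lemma 3.1 the three fields have tempered $C^{1,1/2}$ norms. Their determinant has modulus $r_+-r_-\ge\kappa^{-1/3}$. By the inverse function theorem there is $\delta>0$, with $1/\delta$ tempered, such that this map is a chart on $(-\delta,\delta)^3$. Its image contains a ball around $z$ whose radius has tempered inverse, and the coordinate $\xi$ has tempered $C^{1,1/2}$ norm.

By (3.3), $X\xi=S\xi=0$. Decreasing $\delta$, we may assume $\frac12\le U\xi\le2$. Note that
$$Z\xi=U\xi,\qquad\partial_\theta\xi=U\xi/(r_+-r_-).\tag{5.2}$$
Two points $x_1,x_2$ of the chart with equal $\xi$ are joined by orbit segments of $X$, $S$ and $X$, of total duration at most $4\delta$. We take $\delta R\kappa^R\le1$ on the chart. Then (5.1) and Gronwall's inequality give
$$|w(x_1)-w(x_2)|\le C\bigl(\lambda|w(x_2)|+G(x_2)\bigr).\tag{5.3}$$

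• *Short arcs.* Let $1/\eta$ be a sufficiently large tempered integer, the same for all $z$. Let $x,y$ lie in the ball $B(z,\eta)$, and let $\gamma(s)$ be either $h_sx$ or $\mathrm{rot}_{2\pi s}x$, for $0\le s\le\eta$. By (5.2) we can solve
$$\xi(\gamma(s))=\xi(h_{\sigma(s)}y),\qquad|\sigma(s)|<\tfrac12,$$
on the orbit segment through $y$ in the chart. Both $\sigma'$ and $1/\sigma'$ have tempered $C^{1/2}$ norms.

Put $y'=h_{-1/2}y$, and let $\|\psi\|_{C^{1/2}}\le C$. In the following integral we replace $w(\gamma(s))$ by $w(h_{\sigma(s)}y)$, using (5.3). Then we substitute $\sigma$ for $s$ and apply (4.5) at $y'$. The result is
$$\Bigl|\int_0^\eta\psi(s)\bigl(w(\gamma(s))-Aw(y')\bigr)ds\Bigr|\le C\kappa^CF(y').$$
Choose $y\in B(z,\eta)$ so that $F(h_{-1/2}y)$ does not exceed its $\nu$-average over this ball. Set $\alpha_z:=Aw(y')$. Since $h_{-1/2}$ preserves $\nu$ and $1/\nu(B(z,\eta))$ is tempered, we obtain, for every $x\in B(z,\eta)$,
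$$\Bigl|\int_0^\eta\psi(s)\bigl(w(\gamma(s))-\alpha_z\bigr)ds\Bigr|\le\mathcal MF(q_0).\tag{5.4}$$

• *Chains.* If $\operatorname{dist}(z,z')<\eta$, apply (5.4) at $z$ and at $z'$ to the same arc, with $\psi=1$. This gives $|\alpha_z-\alpha_{z'}|\le2\eta^{-1}\mathcal MF(q_0)$. Any two points under consideration are joined by a tempered number of such steps. So all the $\alpha_z$ agree with one number $\alpha$, up to $\mathcal MF(q_0)$.

Now split $[0,1]$ into $1/\eta$ intervals and sum (5.4). Taking $\psi=1$ along $h_sx$ gives $|Aw(x)-\alpha|\le\mathcal MF(q_0)$. Taking $\psi(s)=e^{2\pi is}$ along $\mathrm{rot}_{2\pi s}x$ bounds the Fourier coefficient, because this $\psi$ has integral zero. □

For a function $u$ of the position alone, $(Xu)\circ\mathrm{rot}_\theta=\cos\theta\,Xu+\sin\theta\,X_\perp u$. Thus Proposition 5.1 bounds the current carried by $w$:
$$\Bigl|\int_0^{2\pi}(w\,Xu)(\mathrm{rot}_\theta x)\,d\theta\Bigr|\le|\nabla u(q(x))|\;\mathcal MF(q_0).\tag{5.5}$$

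## 6 Recurrence and Ergodicity

We show that the orbits that visit a compact set and then escape carry a current that is square integrable, up to tempered weights. In the plane such a current has no flux to infinity.

**Proposition 6.1.** *Let $\omega$ be admissible and $0\le k\in C_c^\infty(\mathbb R^2)$. Then $v:=\int_0^\infty k\circ\phi_t\,dt$ is infinite almost everywhere on $\{k>0\}$.*

**Proof:** Here constants may depend on $k$ and $\omega$, and norms are those of $L^2(\nu)$. Put $w:=1-e^{-v}$.

• *We have $[w]<\infty$.* For $\lambda>0$ set
$$v_\lambda:=\int_0^\infty e^{-\lambda t}(k/r)\circ g_t\,dt,\qquad w_\lambda:=1-e^{-v_\lambda}.$$
Then $v_\lambda\uparrow v$ as $\lambda\downarrow0$, and $\lambda\int v_\lambda\,d\nu=\int k\,d\mu$. Moreover $Yw_\lambda=f_1+f_2$, with $f_1=\lambda v_\lambda e^{-v_\lambda}$ and $f_2=-e^{-v_\lambda}k/r$. Since $0\le v_\lambda e^{-v_\lambda}\le w_\lambda\le\min(1,v_\lambda)$,
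$$\|w_\lambda\|\,\|f_1\|\le\lambda\int v_\lambda\,d\nu\le C.$$
The function $f_2$ is bounded uniformly in $\lambda$ and supported in a fixed compact set $\mathcal K$. For $a\le1$, the product $\langle\Delta_aw_\lambda,\Delta_af_2\rangle$ is unchanged if we multiply $w_\lambda$ by the indicator of the compact set $h_{[-1,1]}\mathcal K$. So by (4.3) the integral in Lemma 4.2 is bounded uniformly in $\lambda$.

Hence $[w_\lambda]\le C$. As $\Delta_aw_\lambda\to\Delta_aw$ pointwise, Fatou's lemma gives $[w]\le C$. By (4.4), $\mathcal Nw\in L^2(\nu)$.

• *Proposition 5.1 applies.* We have $Xw=-k(1-w)$. The derivatives
$$S\int_0^Tk\circ\phi_t\,dt=\int_0^Ty_t\,(Sk)\circ\phi_t\,dt$$
converge locally uniformly as $T\to\infty$. So on each orbit of $S$, the function $v$ is either identically infinite, or finite and $C^1$. The last integrand vanishes at $x$ unless $\langle q(x)\rangle\le C(1+t)$. Therefore
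$$|Sw|\le C\langle q\rangle^{-2}\int_0^\infty(1+t)^2\,\bar y_t\,dt\le C\kappa\langle q\rangle^{-2}.$$
Thus (5.1) holds with $\lambda=0$ and $G=\langle q\rangle^{-2}$, and $F=\mathcal Nw+G$ lies in $L^2(\nu)$.

• *The flux vanishes.* Let $u_n(q)=\varphi(n^{-1}\log|q|)$, where $\varphi$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $|\nabla u_n|\le C/(n|q|)$, and $\nabla u_n$ is supported in $e^n\le|q|\le e^{2n}$. For large $n$, invariance of $\mu$ under $\phi_t$ and $\mathrm{rot}_\theta$, together with (5.5), gives
$$\int k(1-w)\,d\mu=-\int u_n\,Xw\,d\mu=\int w\,Xu_n\,d\mu\le\int|\nabla u_n|\;\mathcal MF\,d\mu.$$
By Fubini's theorem and (3.1), the right side is at most
$$\frac Cn\int_{1\le|q|\le2e^{2n}}\frac{\kappa^CF}{|q|}\,d\nu\le\frac Cn\,\|F\|\Bigl(\int_{1\le|q|\le2e^{2n}}\frac{\kappa^{2C}}{|q|^2}\,d\nu\Bigr)^{1/2}\le\frac{C\|F\|}{\sqrt n}.$$
The last step uses (3.2) on dyadic annuli. Hence $k(1-w)=0$ almost everywhere. □

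**Proof of Theorem 2.2:** It suffices to treat the geodesic flow on $T_1M_\omega$, to which we lift all objects. We use Hopf's argument in a weak form.

• The function $\rho=\langle q\rangle^{-3}$ is positive and integrable. By Proposition 6.1, $\int_0^\infty\rho\circ\phi_t\,dt=\infty$ almost everywhere, so the flow is conservative. For $\psi\in C_c^1(T_1M_\omega)$ put
$$\psi_T:=\int_0^T\psi\circ\phi_t\,dt\Big/\int_0^T\rho\circ\phi_t\,dt.$$
These functions are uniformly bounded. By Hopf's ratio ergodic theorem (see [Aar97]), they converge almost everywhere as $T\to\pm\infty$. Both limits equal $\bar\psi$, the conditional expectation of $\psi/\rho$ on the invariant sets, taken with respect to $\rho\mu$.

• By (3.3),
$$|S\psi_T|\le C_\psi\int_0^\infty y_t\,dt\Big/\int_0^T\rho\circ\phi_t\,dt.$$
For $T\ge1$ this is locally uniformly bounded, and it tends to zero almost everywhere. So $\int\bar\psi\operatorname{div}(aS)\,d\mu=0$ for all $a\in C_c^1$. Negative times give the same for $U$.

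The fields $\partial_\theta$ and $X_\perp$ are combinations of $S$ and $U$ with $C^1$ coefficients. Hence they annihilate $\bar\psi$ in distributions, and so does $X$. As $T_1M_\omega$ is connected, $\bar\psi$ is constant. Since the functions $\psi/\rho$ are dense in $L^1(\rho\mu)$, the flow is ergodic. □

In particular, almost every forward orbit is dense.

## 7 Harmonic Coordinates

From now on $\beta$ is as in Theorem 2.3, and $\|\cdot\|$ is the norm of $L^2(\hat\nu)$. By Theorem 2.2 and the ergodicity of $\beta$, the flow $g_t$ is ergodic on $\hat\Sigma$.

We first describe the future of an arc $h_{[0,1]}x$ by a Markov chain. Split $[0,1)$ into $I_0=[0,\frac13)$ and $I_1=[\frac13,1)$. Let $a_i$ be the left endpoint and $p_i$ the length of $I_i$. Put $\tau_i:=-\log p_i$ and $T_i:=g_{\tau_i}\circ h_{a_i}$. These maps preserve $\nu$ and $\hat\nu$, and by (4.1)
$$h_s\circ T_i=g_{\tau_i}\circ h_{a_i+p_is}.\tag{7.1}$$
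Let $x_0=x$, and let $s_0=s$ be uniformly distributed in $[0,1)$. Define recursively $i_n$ by $s_n\in I_{i_n}$, and then $s_{n+1}=(s_n-a_{i_n})/p_{i_n}$ and $x_{n+1}=T_{i_n}x_n$. The $i_n$ are independent with law $(p_0,p_1)$, so $(x_n)$ is a Markov chain.

With $t_n:=\sum_{k<n}\tau_{i_k}$, equation (7.1) gives $g_{t_n}h_sx=h_{s_n}x_n$. By Proposition 4.1 the chain follows the orbit of $h_sx$:
$$|q(x_{n+1})-q(x_n)|+|q(g_th_sx)-q(x_n)|\le C\kappa(x_n)\qquad(t_n\le t\le t_{n+1}).\tag{7.2}$$

**Lemma 7.1.** *The chain on $\hat\Sigma$ with initial law $\hat\nu$ is stationary and ergodic.*

**Proof:** Stationarity is clear. Let $F\in L^2(\hat\nu)$ satisfy $F=\sum_ip_i\,F\circ T_i$. Strict convexity of the norm gives $F\circ T_i=F$. Since $T_0=g_{\log3}$, equation (4.1) gives
$$\|F\circ h_s-F\|=\|F\circ h_{3^{-n}s}-F\|\to0\qquad(n\to\infty).$$
This is Mautner's argument. So $F$ is invariant under $h_s$, and hence also under $g_{\log(3/2)}$. As $\log3/\log(3/2)$ is irrational, $F$ is invariant under all $g_t$. Thus it is constant. □

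We want to correct the position so that it becomes a martingale for this chain. Let $f:=Xq$. For $0<\lambda\le1$ define the stationary function
$$w_\lambda:=\int_0^\infty e^{-\lambda t}(f/r)\circ g_t\,dt=\int_0^\infty e^{-\lambda\Lambda_t}f\circ\phi_t\,dt.$$
By Lemma 3.1 it is continuous on $\Sigma_\omega$. Since $f/r$ is tempered, $w_\lambda$ lies in $L^2(\hat\nu)$ and solves $Yw_\lambda=\lambda w_\lambda-f/r$. We apply earlier estimates to its two components.

Fix a large constant $R$. Let $B_\lambda(\omega)$ be the oscillation of $Aw_\lambda$ above the disc $|q|\le R\kappa(0)$.

**Lemma 7.2.** *The quantities $\lambda\|w_\lambda\|^2$, $\|\mathcal Nw_\lambda\|$ and $\|B_\lambda\|_{L^{3/2}(\beta)}$ are bounded uniformly in $\lambda$.*

**Proof:** • We have $\|\Delta_a(f/r)\|\le a\|Z(f/r)\|\le Ca$. So Lemma 4.2 gives $[w_\lambda]^2\le C\lambda\|w_\lambda\|^2+C[w_\lambda]$. By (4.4), the function $F_\lambda:=\mathcal Nw_\lambda+\lambda A|w_\lambda|+1$ satisfies
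$$\|F_\lambda\|\le C\bigl(1+\sqrt\lambda\,\|w_\lambda\|\bigr).\tag{7.3}$$

• The function $\zeta:=\int_0^\infty y_t\,(Sr)\circ\phi_t\,dt$ is tempered, and $S\Lambda_t=\zeta-y_t\,\zeta\circ\phi_t$. Therefore
$$Xw_\lambda=\lambda rw_\lambda-f,\qquad Sw_\lambda=-\lambda\zeta w_\lambda+\int_0^\infty e^{-\lambda\Lambda_t}\,y_t\,(Sf+\lambda\zeta f)\circ\phi_t\,dt.$$
The last integral is tempered, uniformly in $\lambda$. So (5.1) holds with $G=1$, and $B_\lambda\le\mathcal MF_\lambda(0)$.

• Split $\mathcal MF_\lambda(0)$ into integrals over cells. Each of these has $L^2(\beta)$ norm at most $C\|F_\lambda\|$. Since $\kappa(0)$ has all moments, Hölder's inequality gives
$$\|\mathcal MF_\lambda(0)\|_{L^{3/2}(\beta)}\le C\|F_\lambda\|\sum_{\ell\in\mathcal L}\bigl\|\kappa(0)^C\,\mathbf 1_{\{|\ell|\le C\kappa(0)\}}\bigr\|_{L^6(\beta)}\le C\|F_\lambda\|.\tag{7.4}$$

• As $Y$ is skew-adjoint, (5.5), (7.4) and (7.3) yield
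$$\lambda\|w_\lambda\|^2=\langle f/r,w_\lambda\rangle=\text{const}\cdot\mathbb E_\beta\int_{q\in\mathcal D}w_\lambda\cdot Xq\,d\mu\le C\bigl(1+\sqrt\lambda\,\|w_\lambda\|\bigr).$$
So $\lambda\|w_\lambda\|^2\le C$. The other two bounds follow from (7.3) and (7.4). □

**Proposition 7.3.** *There is a measurable family of maps $\Psi=\Psi_\omega\colon\Sigma_\omega\to\mathbb R^2$ such that:*

1. *the increments $m_i:=\Psi\circ T_i-\Psi$ are stationary, lie in $L^2(\hat\nu)$, and satisfy $p_0m_0+p_1m_1=0$;*
2. *for almost every $\omega$, the number $\operatorname{ess\,sup}_{|q|\le n}|\Psi-q|$ is finite for all $n$, and it is $o(n)$.*

**Proof:** • *Approximate solutions.* The function $Q_\lambda:=q+w_\lambda$ satisfies $YQ_\lambda=\lambda w_\lambda$. By (7.1),
$$m_{\lambda,i}:=(AQ_\lambda)\circ T_i-AQ_\lambda=\int_0^1\bigl(p_i^{-1}\mathbf 1_{I_i}(s)-1\bigr)\,Q_\lambda\circ h_s\,ds+e_{\lambda,i},$$
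with $\|e_{\lambda,i}\|\le\tau_i\lambda\|w_\lambda\|\le C\sqrt\lambda$. All these terms are stationary. By (4.5) the integral is at most $C(\kappa+\mathcal Nw_\lambda)$ in modulus. So the $m_{\lambda,i}$ are bounded in $L^2(\hat\nu)$, and $\sum_ip_im_{\lambda,i}\to0$ as $\lambda\to0$.

• *The limit.* Let $\bar w_\lambda(\omega)$ be the $\mu$-average of $Aw_\lambda$ above $\mathcal D$. Consider the tuple consisting of

- $B_\lambda$ and $\bar w_\lambda\circ\vartheta_{\ell_j}-\bar w_\lambda$ for $j=1,2$, in $L^{3/2}(\beta)$;
- the stationary function that equals $Aw_\lambda-\bar w_\lambda$ above $\mathcal D$, in $L^{3/2}(\hat\nu)$;
- $m_{\lambda,0}$ and $m_{\lambda,1}$, in $L^2(\hat\nu)$.

For large $R$ the entries of the first two lines are dominated by $B_\lambda$. So the tuple is bounded in a reflexive space. By Mazur's lemma there are convex combinations, the $n$-th one using only $\lambda\le1/n$, that converge in norm and almost everywhere. Along them define
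$$\chi(\omega,\ell):=\lim\bigl(\bar w_\lambda(\vartheta_\ell\omega)-\bar w_\lambda(\omega)\bigr),\qquad\Psi_\omega:=\lim\bigl(AQ_\lambda-\bar w_\lambda(\omega)\bigr).$$
Assertion 1 follows. We also get $\chi(\omega,\ell+\ell')=\chi(\omega,\ell)+\chi(\vartheta_\ell\omega,\ell')$. Since $|Aq-q|\le C\kappa$, the integrable function $B:=\lim B_\lambda+C\kappa(0)$ satisfies
$$|\Psi_\omega-q-\chi(\omega,\ell)|\le B(\vartheta_\ell\omega)\qquad\text{a.e. on }\{|q-\ell|\le R\kappa(\ell)\}.\tag{7.5}$$

• *A grid.* The remaining two steps follow the method of [BB07]. The function $\chi(\cdot,\ell_j)$ is an $L^1$ limit of coboundaries of $\vartheta_{\ell_j}$. So its conditional expectation on the $\vartheta_{\ell_j}$-invariant sets vanishes. By Birkhoff's theorem, almost surely
$$|\chi(\omega,k\ell_j)|+B(\vartheta_{k\ell_j}\omega)=o(|k|)\qquad(|k|\to\infty,\ j=1,2).$$
Fix a rational $\varepsilon\in(0,1)$. Let $\Omega_N$ be the set where the left side is at most $N+\varepsilon|k|$ for all $k\in\mathbb Z$ and both $j$. The union of the $\Omega_N$, $N\in\mathbb N$, has full measure.

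For almost every $\omega\in\Omega_N$, the sets $\mathcal G_j=\{k:\vartheta_{k\ell_j}\omega\in\Omega_N\}$ have a positive density in both half-lines, again by Birkhoff's theorem. For large $n$ they therefore meet every interval of length $\varepsilon n$ in $[-2n,2n]$.

The lines $k\ell_1+\mathbb R\ell_2$ $(k\in\mathcal G_1)$ and $\mathbb R\ell_1+k\ell_2$ $(k\in\mathcal G_2)$, with $|k|\le2n$, cut out closed parallelograms $\Pi$ of diameter at most $C\varepsilon n$. These cover $[-n,n]\ell_1+[-n,n]\ell_2$. By the cocycle identity,
$$|\chi(\omega,\ell)|+B(\vartheta_\ell\omega)\le2N+4\varepsilon n\qquad(\ell\in\mathcal L\cap\partial\Pi).\tag{7.6}$$

• *The maximum principle.* Start the chain at a point $x$ above $\Pi$, and let $x_*$ be its first position with $q(x_*)\notin\Pi$. For almost every $x$ the chain avoids all exceptional null sets, because the $T_i$ preserve $\nu$. It also leaves $\Pi$ almost surely, by (7.2) and the density of typical forward orbits.

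By (7.2) and (3.1), $|q(x_*)-\ell|\le R\kappa(\ell)$ for some $\ell\in\mathcal L\cap\partial\Pi$. This is our last requirement on $R$. By (7.5) and (7.6), $|\Psi(x_*)-q(x_*)|\le2N+4\varepsilon n$.

By (7.5), $\Psi$ is essentially bounded above bounded sets. So the stopped martingale $\Psi(x_k)$ is bounded, and $\Psi(x)$ is the expectation of $\Psi(x_*)$. Consequently
$$|\Psi(x)-q(x)|\le2N+C\varepsilon n+O(\sqrt n).$$
As $\varepsilon$ was arbitrary, assertion 2 follows. □

## 8 Diffusion

We use the martingale invariance principle in the following form (see [He82]). Let $M_n$ be a square integrable martingale in $\mathbb R^2$ with increments $d_k$ and filtration $\mathcal F_k$. Suppose that, for a constant matrix $\Gamma$ and every $\varepsilon>0$, almost surely
$$\frac1n\sum_{k\le n}\mathbb E\bigl(d_kd_k^{\top}\,\big|\,\mathcal F_{k-1}\bigr)\to\Gamma,\qquad\frac1n\sum_{k\le n}\mathbb E\bigl(|d_k|^2\mathbf 1_{\{|d_k|>\varepsilon\sqrt n\}}\,\big|\,\mathcal F_{k-1}\bigr)\to0.$$
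Then $n^{-1/2}M_{\lfloor nt\rfloor}$ converges in law to Brownian motion with covariance $\Gamma$.

**Proof of Theorem 2.3:**

• *The chain.* For almost every $(\omega,x)$, the sequence $\Psi(x_n)$ is a martingale with increments $m_{i_n}(x_n)$. By Lemma 7.1 we may apply the ergodic theorem to $\sum_ip_im_im_i^\top$ and to $\sum_ip_i|m_i|^2\mathbf 1_{\{|m_i|>N\}}$, $N\in\mathbb N$. This verifies both conditions above, for almost every $(\omega,x)$, with
$$\Gamma:=\sum_ip_i\int m_im_i^\top\,d\hat\nu.$$
By Proposition 7.3, for every $\varepsilon>0$ we have $|\Psi-q|\le\varepsilon|\Psi|+C_{\varepsilon,\omega}$ almost everywhere. The variables $n^{-1/2}\max_{k\le n}|\Psi(x_k)|$ are tight. Hence $n^{-1/2}q(x_{\lfloor nt\rfloor})$ has the same Brownian limit.

• *Physical time.* By (7.2) and (3.1), the distance between the chain and the orbit of $h_sx$ is negligible on this scale. By the law of large numbers, $t_n/n\to\bar\tau:=\sum_ip_i\tau_i$. The physical time elapsed along $g_{[0,t]}$ is $\int_0^t(\varsigma/r)\circ g_u\,du$. By ergodicity on $\hat\Sigma$, it is almost everywhere asymptotic to $\bar\varsigma t$, where $\bar\varsigma:=\int(\varsigma/r)\,d\hat\nu\in(0,\infty)$.

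Both clocks are monotone, so after rescaling they converge locally uniformly. For almost every $(\omega,x)$, the asserted convergence therefore holds for the initial condition $h_sx$, with $s$ uniform in $[0,1)$, and with
$$D:=\Gamma/(\bar\tau\,\bar\varsigma).$$

• *Other initial laws.* We argue as in [Zw07]. Fix a typical $\omega$. By scaling it suffices to consider paths on $[0,1]$. Take a bounded Lipschitz functional on $C([0,1],\mathbb R^2)$. Let $F_T(x)$ be its value on the rescaled path of $x$, minus its expectation for the limiting Brownian motion.

We have shown that $AF_T\to0$ almost everywhere. By (2.1), $F_T\circ\phi_t-F_T\to0$ uniformly, for each fixed $t$. Let $F$ be a weak-$*$ limit point of $F_T$ in $L^\infty(\nu)$ as $T\to\infty$. Then $F$ is invariant, hence constant by Theorem 2.2. Also $AF=0$, since $A$ is weak-$*$ continuous. So $F=0$. Thus $\int\psi F_T\,d\nu\to0$ for every $\psi\in L^1(\nu)$, which is the claimed convergence.

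• *Positivity.* Suppose that $e\cdot\Gamma e=0$ for a unit vector $e$. Then $e\cdot m_i=0$, so $e\cdot\Psi(x_n)$ is constant in $n$. By Proposition 7.3, (7.2) and (3.1), almost every forward orbit then stays in a region $|e\cdot q|\le\frac12|q|+\text{const}$. Such an orbit is not dense, contradicting Theorem 2.2. So $D$ is positive definite. □
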